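\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}[2]{\xrightarrow[#2]{#1}}
\newcommand{\TT}{\overset{T}{\Rightarrow}}
\newcommand{\UU}{\overset{U}{\Rightarrow}}

\title{Face distributions of complete graphs from a single ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun proved that, for $n \neq 5, 8$, every face distribution allowed by Euler's formula occurs in a minimum genus embedding of $K_n$. Most of his proof concerns the residues $n \equiv 1, 6, 8, 10, 11 \pmod{12}$, each of which needs its own current graphs and its own surgery. We give a simpler proof. All five residues come from one ladder, completed by a small table, and each is finished by at most three edge flips and one handle between two triangles. The construction has no exceptions for $n \geq 20$.
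\end{abstract}

\section{Introduction}

By the Map Color Theorem of Ringel and Youngs (see~\cite{Ringel}), the complete graph $K_n$, $n \geq 3$, has orientable genus
$$\left\lceil \frac{(n-3)(n-4)}{12} \right\rceil.$$
When the fraction is not an integer, some faces of a minimum genus embedding are longer than triangles. Archdeacon and Craft~\cite{Archdeacon} asked whether one long face is always enough. Sun~\cite{Sun-Face} answered this by determining all the possible lists of face lengths.

For seven residues of $n$ modulo 12, Sun's theorem follows quickly from classical triangulations. The work lies in the residues $1, 6, 8, 10, 11$, where his proof has the two traditional parts:
\begin{itemize}
\item a \emph{regular} part, in which a current graph produces a triangulation of an almost complete graph, and
\item an \emph{additional adjacency} part, in which the missing edges are inserted and the long faces are gathered into one.
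\end{itemize}
Both parts change from one residue to the next. The second uses a 12-sided face in four of the residues, together with chains of edge moves fitted to particular currents, and two handles for the residue 11. The orders $n = 20, 23, 25, 30, 32$ need separate data.\footnote{These comparisons refer to the arXiv version of~\cite{Sun-Face}.} Later papers of Sun~\cite{Sun-Minimum, Sun-Revisit} simplify several residues of the Map Color Theorem. The closest to ours is~\cite{Sun-Minimum}, where one index 3 ladder serves the residues $6, 8, 9, 11$. There, the last two start from $K_n - K_5$ or $K_n-K_8$ and need two or five handles.

We choose triangulations that leave almost no additional adjacency to do. Suppose one vertex of $K_n$ is split in two and the resulting graph triangulates a surface. Rejoining the two halves creates a single hexagon. If an edge between their neighborhoods is missing, it can be drawn in that hexagon, and a single pentagon remains. This handles four of the five residues, and the fifth uses the same handle in a slightly different way. Our constructions, valid for all $s \geq 1$, are as follows.
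\begin{center}
\begin{tabular}{l|ccccc}
$n$ & $12s+8$ & $12s+10$ & $12s+11$ & $12s+13$ & $12s+18$ \\ \hline
symmetry group & $\Z_{4s+2}$ & $\Z_{4s+3}$ & $\Z_{4s+3}$ & $\Z_{4s+4}$ & $\Z_{4s+5}$ \\
edge flips & 2 & 0 & 2 & 0 & 3
\end{tabular}
\end{center}
All five contain the same ladder, and one lemma removes it from the verification. What is left for each residue is to check that three permutations of at most eight letters are cyclic.

The constructions are index 3 current graphs~\cite[\S9]{Ringel}, with vortices of degree 1 and 2 allowed, but we assume none of that theory. The zigzag labeling of the ladder is classical. The strategy of fixing a ladder and solving a finite problem at its ends is due to Jungerman~\cite{Jungerman} and was developed by Sun~\cite{Sun-Minimum, Sun-Index2}. Our notation is related to transition graphs~\cite{ESZ} and to terraces of groups~\cite{Ollis}. For the seven easier residues we quote the same classical results as Sun, and we repeat his short deductions from them with proofs. No result of~\cite{Sun-Face} is assumed.

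Sections~\ref{sec-notation}--\ref{sec-current} contain the statement and the tools. Sections~\ref{sec-25}--\ref{sec-6} go through the residues, and four small embeddings are given in the appendix.

\section{Notation and terminology}\label{sec-notation}

Graphs are simple and connected, and embeddings are cellular and orientable. We use the standard combinatorial description~\cite{GrossTucker}. Each edge gives two opposite \emph{arcs}. An \emph{embedding} is a partition of the arcs into closed walks $[v_1, \dotsc, v_k]$, called \emph{faces}, with the following property. At each vertex $v$, send $u$ to $w$ whenever $u, v, w$ are consecutive on a face. This permutation of the neighbors of $v$, the \emph{rotation} at $v$, must be a single cycle.

The \emph{type} of an embedding is the list of its face lengths greater than 3. The embedding is \emph{triangular} if this list is empty, and \emph{nearly triangular} if it has at most one entry. \emph{Case $k$} means $n \equiv k \pmod{12}$.

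To \emph{cap} a face bounded by a cycle is to put a new vertex inside it, joined to every vertex of the cycle. If the two faces at an edge $uv$ are triangles whose third vertices $w, z$ are distinct and nonadjacent, the \emph{flip} $uv \to wz$ replaces $uv$ by $wz$, so that there are again two triangles.

A \emph{split-complete graph} $G_n$ consists of $K_{n-1}$ and two further, nonadjacent vertices whose neighborhoods partition the vertices of $K_{n-1}$. An edge \emph{straddles} if it has an end in each of these neighborhoods. The path with three edges is denoted $P_3$.

\section{Combinatorics of graph embeddings}

By Euler's formula, the faces of an embedding of $K_n$ of genus $g$ satisfy
\begin{equation}\label{eq-euler}
\sum_F (|F|-3) = 6g - \frac{(n-3)(n-4)}{2}.
\end{equation}
Let $t(n) \in \{0, \dotsc, 5\}$ be the residue of the right side modulo 6. It is $0$ in Cases 0, 3, 4, 7; it is $2$ in Cases 8, 11; it is $3$ in Cases 1, 6, 9, 10; and it is $5$ in Cases 2, 5. The left side is nonnegative, so an embedding in which it equals $t(n)$ has minimum genus. Once one such embedding exists, the left side equals $t(n)$ in every minimum genus embedding.

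\begin{theorem}[Sun~\cite{Sun-Face}]\label{thm-main}
Let $n \geq 3$, $n \neq 5, 8$. For every partition $t(n) = t_1 + \dots + t_j$ into positive integers, $K_n$ has an embedding of type $(t_1+3, \dotsc, t_j+3)$. The minimum genus embeddings of $K_5$ have exactly the types $(8)$, $(7,4)$, $(6,4,4)$, $(5,5,4)$, $(4,4,4,4,4)$, and those of $K_8$ have exactly the type $(4,4)$.
\end{theorem}

\begin{corollary}
For $n \geq 3$, $K_n$ has a nearly triangular minimum genus embedding if and only if $n \neq 8$.
\end{corollary}

We quote the following facts, all of which are also inputs to~\cite{Sun-Face}.
\begin{itemize}
\item[(F1)] In Cases 0, 3, 4, 7, $K_n$ has a triangular embedding~\cite{Ringel}.
\item[(F2)] In Cases 2 and 5, for $n \geq 14$, $K_n$ minus an edge has a triangular embedding (\cite{Jungerman} and \cite[p.83, \S9.2]{Ringel}).
\item[(F3)] In Case 9, some split-complete graph $G_n$ has a triangular embedding~\cite[\S6.5]{Ringel}.
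\item[(F4)] $K_8$ has genus 2~\cite{Ringel}, and a graph with a triangular embedding of genus 2 has at least ten vertices~\cite{Huneke}.
\item[(F5)] The embeddings of $K_5$ in the torus have exactly the five types listed in Theorem~\ref{thm-main} (\cite{GKN} or \cite[p.270]{White}).
\end{itemize}
Facts (F1) and (F5) settle $t(n)=0$ and $n = 5$. Long faces are broken up by the \emph{chord exchanges} of~\cite{Sun-Face}, which we use in the following form.

\begin{lemma}\label{lem-exchange}
Let $F$ be the only nontriangular face of an embedding of $K_n$. Draw $k$ noncrossing chords in $F$, with $2k$ distinct vertices as ends, none of which duplicates an edge of $F$. Deleting the old copies of these $k$ edges gives an embedding of $K_n$ whose faces are the pieces of $F$, $k$ quadrilaterals, and triangles.
\end{lemma}
\begin{proof}
Each old copy lies between two different triangles. No triangle contains two of them, since they have no common end.
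\end{proof}

\begin{proposition}\label{prop-split}
If $K_n$ has an embedding of type $(5)$, it has one of type $(4,4)$. If it has one of type $(6)$, it has embeddings of types $(5,4)$ and $(4,4,4)$.
\end{proposition}
\begin{proof}
Vertices one or two places apart on a face are distinct, as there are no loops and no vertices of degree 1. So a pentagon $[v_1, \dotsc, v_5]$ has five distinct vertices, and we exchange $v_1v_3$. On a hexagon only opposite vertices can coincide, and two such coincidences would repeat an arc. Write it as $[v_1, \dotsc, v_6]$, where only $v_2$ and $v_5$ may be equal, and exchange one or both of $v_1v_3$ and $v_4v_6$.
\end{proof}

For $t(n) = 2$ or $3$ and $n \neq 8$, it therefore suffices to find an embedding of type $(5)$ or $(6)$.

\section{Connecting two vertices with a handle}

Let $x$ and $y$ be nonadjacent vertices of a triangular embedding, lying on faces $[x,u,v]$ and $[y,w,z]$. Adding the edge $xy$ through a handle replaces these two faces by the octagon
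\begin{equation}\label{eq-oct}
[x,u,v,x,y,w,z,y].
\end{equation}
This is the only handle operation we need. Parts (a) and (c) below are from~\cite{Sun-Face}.

\begin{lemma}\label{lem-handle}
\leavevmode
\begin{itemize}
\item[(a)] If a split-complete graph $G_n$ has a triangular embedding, then $K_n$ has an embedding of type $(6)$.
\item[(b)] If $G_n$ minus a straddling edge has a triangular embedding, then $K_n$ has an embedding of type $(5)$.
\item[(c)] If $K_n - P_3$ has a triangular embedding, then $K_n$ has an embedding of type $(6)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $x, y$ be the two vertices outside $K_{n-1}$. Form~\eqref{eq-oct} and contract $xy$. The octagon becomes $[y,u,v,y,w,z]$.

(b) Do the same, choosing the two faces so that $vw$ is the missing edge. Then draw $vw$ in the hexagon, cutting off the triangle $[v,y,w]$.

(c) Let the missing edges be $vy$, $yx$, $xz$. Since $vx$ and $zy$ are edges, there are faces $[x,u,v]$ and $[y,w,z]$. Form~\eqref{eq-oct} and cut off the triangles $[v,x,y]$ and $[z,y,x]$.
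\end{proof}

\section{Current graphs}\label{sec-current}

\subsection{Schemes}

Divide the vertices of $K_{3r}$ into three \emph{classes} $A$, $B$, $C$, with vertices $A_i$, $B_i$, $C_i$ for $i \in \Z_r$. Fix an \emph{offset} $p \in \Z_r$. The edges $A_iB_j$ and $B_iC_j$ have \emph{label} $j-i$, and the edge $C_iA_j$ has label $j-i+p$. An arc $X_i \to X_j$ within a class has \emph{length} $j-i$.

\begin{definition}
A \emph{scheme} has a permutation of $\Z_r$, called a \emph{rail}, for each of the pairs $XY = AB, BC, CA$. If a rail sends $e$ to $f$, we call $e \to f$ a \emph{step} of \emph{length} $f-e$. Each step of the rail $XY$ is colored $X$, or is colored $Y$, or is \emph{blank}, or belongs to one \emph{junction}. A junction consists of three steps, one from each rail. In addition, a class may be given an \emph{inner word}, which is a cyclic sequence of lengths.
\end{definition}

A step $e \to f$ of the rail $XY$ accounts for the arcs $X \to Y$ with label $e$ and the arcs $Y \to X$ with label $f$. It puts them into the following \emph{patterns}, where each arrow shows the label or length of an arc. The \emph{shift} is the change of subscript after one pass through the pattern.
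$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
 & \text{pattern} & \text{shift} \\ \hline
e \to f \text{ colored } X & X \xrightarrow{e} Y \xrightarrow{f} X \xrightarrow{f-e} X & 0 \\
e \to f \text{ colored } Y & X \xrightarrow{e} Y \xrightarrow{f-e} Y \xrightarrow{f} X & 0 \\
e \to f \text{ blank} & X \xrightarrow{e} Y \xrightarrow{f} X & e-f \\
\text{junction, forward} & A \xrightarrow{e_1} B \xrightarrow{e_2} C \xrightarrow{e_3} A & e_1+e_2+e_3-p \\
\text{junction, backward} & A \xrightarrow{f_3} C \xrightarrow{f_2} B \xrightarrow{f_1} A & p-f_1-f_2-f_3 \\
\text{inner word } (d_1, \dotsc, d_k) \text{ at } X & X \xrightarrow{d_1} \cdots \xrightarrow{d_k} X & d_1 + \dots + d_k
\end{array}$$
Here $e_1 \to f_1$, $e_2 \to f_2$, $e_3 \to f_3$ are the steps of the junction in $AB$, $BC$, $CA$. The \emph{faces} of the scheme are the walks obtained by repeating a pattern until it closes. A pattern with $k$ arcs and shift $\sigma$ gives $\gcd(\sigma,r)$ faces, each of length $kr/\gcd(\sigma,r)$. In particular, colored steps give triangles.

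To describe the rotations, fix a vertex $X_i$. Let $WX$ and $XY$ be the two rails at its class. Write $e^-$ and $e^+$ for its neighbors in $W$ and $Y$, respectively, along the edges with label $e$. Define a permutation $\tau$ of these $2r$ neighbors:
\begin{itemize}
\item a step $e \to f$ of $WX$ that is not in a junction gives $e^- \mapsto f^-$;
\item a step $e \to f$ of $XY$ that is not in a junction gives $f^+ \mapsto e^+$;
\item a junction with steps $e \to f$ in $WX$ and $g \to h$ in $XY$ gives $e^- \mapsto g^+$ and $h^+ \mapsto f^-$.
\end{itemize}
Thus $\tau$ runs forward along $WX$ and backward along $XY$, and changes rails at junctions. Along each cycle of $\tau$, record the lengths of the steps colored $X$. These cyclic sequences, together with the inner word at $X$ if there is one, are the \emph{words} of $X$. The scheme is \emph{valid} if, for each class $X$,
\begin{itemize}
\item[(V1)] no word is empty, and the letters of the words are the nonzero elements of $\Z_r$, each occurring once;
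\item[(V2)] the permutation $\rho$ that sends $d$ to the letter following $-d$ is a single cycle.
\end{itemize}

\begin{lemma}\label{lem-valid}
The faces of a valid scheme form an embedding of $K_{3r}$.
\end{lemma}
\begin{proof}
Each arc between classes is used once because the rails are permutations. Each arc within a class is used once by (V1).

Now read the rotation at $X_i$ from the patterns. On the neighbors outside $X$ it agrees with $\tau$, except at steps colored $X$. If such a step has length $d$ and gives $u \mapsto w$ in $\tau$, the rotation has $u \mapsto X_{i+d}$ and $X_{i-d} \mapsto w$ instead. Consecutive letters $d, d'$ of an inner word give $X_{i-d} \mapsto X_{i+d'}$. So whenever $d'$ follows $d$ in a word, the first neighbor in class $X$ after $X_{i-d}$ is $X_{i+d'}$. By (V2), all neighbors in $X$ lie on one cycle of the rotation. Every other neighbor leads to one in $X$, since no word is empty.
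\end{proof}

\subsection{The ladder}

Let $s \geq 1$ and $r \geq 4s+2$. Consider the two paths
\begin{align*}
T &\colon\ 2s \to 1 \to 2s{-}1 \to 2 \to \dots \to s{-}1 \to s{+}1, \\
U &\colon\ 3s{+}2 \to 3s \to 3s{+}3 \to 3s{-}1 \to \dots \to 2s{+}2 \to 4s{+}1.
\end{align*}
The second is the first reversed and translated by $2s+1$. Each has $2s-2$ steps, so for $s=1$ they are the single labels $2$ and $5$. Together they visit each of $1, \dotsc, 4s+1$ once, except for $s$, $2s+1$ and $3s+1$. Their lengths are $\pm 2, \dotsc, \pm(2s-1)$, each occurring once.

A scheme \emph{contains the ladder} if every rail $XY$ contains $T$, colored $X$, and $U$, colored $Y$. Its \emph{reduced words} are obtained by omitting the letters that come from these steps.

\begin{lemma}\label{lem-ladder}
A scheme containing the ladder is valid if its reduced words satisfy \textup{(V1)} and \textup{(V2)} on the set of nonzero elements other than $\pm 2, \dotsc, \pm(2s-1)$.
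\end{lemma}
\begin{proof}
Condition (V1) is clear, and for $s=1$ nothing is omitted. Otherwise, the omitted letters at each class form two blocks, $d_1, \dotsc, d_m$ from $T$ read backward and $-d_1, \dotsc, -d_m$ from $U$ read forward. Since $m = 2s-2$ is even, $\rho$ acts by
\begin{align*}
d_1 \mapsto -d_2 \mapsto d_3 \mapsto \dots \mapsto -d_m &\mapsto \text{the letter following } d_m, \\
-d_1 \mapsto d_2 \mapsto -d_3 \mapsto \dots \mapsto d_m &\mapsto \text{the letter following } {-d_m}.
\end{align*}
An orbit that reaches the start of a block therefore resumes just after that block. Hence $\rho$ visits the remaining letters in the order given by the reduced words, and they lie on one cycle. Each omitted letter is on one of the two displayed chains. These lead to a remaining letter because no reduced word is empty.
\end{proof}

From now on, put
$$a = 2s, \qquad b = 2s+1, \qquad c = 2s+2.$$
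We write rails in cycle notation, the last arrow of a cycle returning to its first label. The length of a colored step is above its arrow and its color is below. Blank steps are marked $\circ$, junctions are named $J$ and $L$, and double arrows stand for $T$ and $U$. After each scheme we list its reduced words and their permutations $\rho$. By Lemma~\ref{lem-ladder}, validity comes down to three checks, none of which grows with $s$:
\begin{itemize}
\item each rail contains each of $0$, $s$, $2s+1$, $3s+1$ and $4s+2, \dotsc, r-1$ once;
\item the reduced words are as listed;
\item each listed cycle is the permutation $\rho$ of those words and contains all the lengths outside the ladder.
\end{itemize}

\section{Cases 2 and 5}\label{sec-25}

This section and the next follow~\cite{Sun-Face}.

\begin{theorem}
For $n \equiv 2, 5 \pmod{12}$, $n \geq 14$, $K_n$ has embeddings of all seven types given by the partitions of $5$.
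\end{theorem}
\begin{proof}
Take the embedding in (F2), with $xy$ missing, and a face $[x,u,v]$. At most four of the $n-2$ faces at $y$ contain $u$ or $v$, so some face $[y,w,z]$ contains neither. The octagon~\eqref{eq-oct} gives type $(8)$. Lemma~\ref{lem-exchange} gives five more types, where each chord ending at $y$ is drawn so as to cut off a triangle:
$$\begin{array}{l|ccccc}
\text{chords} & uy & uz & uw & uz,\ vy & uz,\ vw \\ \hline
\text{type} & (7,4) & (6,4,4) & (5,5,4) & (5,4,4,4) & (4,4,4,4,4)
\end{array}$$

For type $(6,5)$, start again with any vertex $v \neq x, y$. It has at least 13 neighbors, so after swapping $x$ and $y$ if necessary, its rotation has the form $(y, z, \dotsc, u, x, \dotsc)$ with $z \neq u$. Joining the faces $[x,u,v]$ and $[y,v,z]$ gives $[x,u,v,x,y,v,z,y]$. A chord from $u$ to the second $v$ divides this into two pentagons. Since $z \neq u$, the old edge $uv$ lies between one of them and a triangle. Delete it.
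\end{proof}

\section{Case 9}

\begin{theorem}
For $n \equiv 9 \pmod{12}$, $K_n$ has an embedding of type $(6)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem-handle}(a) to (F3).
\end{proof}

\section{Case 10}

\begin{theorem}
For $n \equiv 10 \pmod{12}$, $K_n$ has an embedding of type $(6)$.
\end{theorem}
\begin{proof}
For $n = 10$, see the appendix. For $n = 12s+10$, $s \geq 1$, take $r = 4s+3$, $p = 3s$, the inner word $(-1)$ at $A$, and the rails
{\footnotesize
\begin{align*}
AB\colon\ & (4s{+}1 \st{-a}{A} 2s{+}1 \st{b}{A} {-1} \st{1}{A} 0 \st{a}{A} 2s \TT s{+}1 \st{a}{B} 3s{+}1 \st{}{J} s \st{-b}{B} 3s{+}2 \UU) \\
BC\colon\ & (4s{+}1 \st{-a}{B} 2s{+}1 \st{-1}{B} 2s \TT s{+}1 \st{-1}{C} s \st{b}{B} 3s{+}1 \st{1}{B} 3s{+}2 \UU) \quad ({-1} \st{}{J} 0 \st{}{\circ}) \\
CA\colon\ & (4s{+}1 \st{-a}{C} 2s{+}1 \st{b}{C} {-1} \st{1}{C} 0 \st{}{J} 2s \TT s{+}1 \st{a}{C} 3s{+}1 \st{-b}{C} s \st{-b}{A} 3s{+}2 \UU)
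\end{align*}}%
We trace $\tau$ at class $A$ as an example. Going forward along $CA$ from $2s$ to $0$, we record $-b$. The junction takes us to $3s+1$ on $AB$. Going backward from there to $s$, we record $a, 1, b, -a$, and the junction returns us to the start. The full list is
$$\begin{array}{c|l|l}
 & \text{reduced words} & \rho \\ \hline
A & (-b,a,1,b,-a),\ (-1) & (1,-1,b,a,-b,-a) \\
B & (-b,a),\ (1,b,-1,-a) & (1,-a,-b,-1,b,a) \\
C & (1,b,-a,-b,a),\ (-1) & (1,-1,b,a,-b,-a)
\end{array}$$
so the scheme is valid. Both patterns of $J$ have shift $0$ and give triangles. The inner word has shift $-1$ and gives one cycle through $A$. The blank step has shift $1$ and gives one cycle through $B \cup C$. Capping these two faces yields a triangular embedding of a split-complete graph $G_{3r+1}$. Apply Lemma~\ref{lem-handle}(a).
\end{proof}

\section{Case 1}

\begin{theorem}
For $n \equiv 1 \pmod{12}$, $n \geq 13$, $K_n$ has an embedding of type $(6)$.
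\end{theorem}
\begin{proof}
For $n = 13$, see the appendix. For $n = 12s+13$, $s \geq 1$, take $r = 4s+4$, $p = 3s$, the inner word $(b)$ at $A$, and the following rails. Here $c = -c$.
{\footnotesize
\begin{align*}
AB\colon\ & (4s{+}1 \st{-a}{A} 2s{+}1 \st{b}{B} {-2} \st{1}{B} {-1} \st{1}{A} 0 \st{a}{A} 2s \TT s{+}1 \st{}{J} 3s{+}1 \st{-b}{A} s \st{c}{B} 3s{+}2 \UU) \\
BC\colon\ & (4s{+}1 \st{-a}{B} 2s{+}1 \st{-b}{B} 0 \st{a}{B} 2s \TT s{+}1 \st{-1}{B} s \st{b}{C} 3s{+}1 \st{1}{C} 3s{+}2 \UU) \quad ({-2} \st{}{J} {-1} \st{}{\circ}) \\
CA\colon\ & (4s{+}1 \st{-a}{C} 2s{+}1 \st{}{J} 0 \st{-1}{A} {-1} \st{-1}{C} {-2} \st{c}{C} 2s \TT s{+}1 \st{a}{C} 3s{+}1 \st{-b}{C} s \st{c}{A} 3s{+}2 \UU)
\end{align*}}%
$$\begin{array}{c|l|l}
 & \text{reduced words} & \rho \\ \hline
A & (-1,c,a,1,-a,-b),\ (b) & (1,c,a,-b,b,-1,-a) \\
B & (c,b,1),\ (-1,a,-b,-a) & (1,a,-1,c,b,-a,-b) \\
C & (b,1),\ (-a,-b,a,c,-1) & (1,-a,c,-1,b,a,-b)
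\end{array}$$
The scheme is valid, and both patterns of $J$ have shift $0$. The inner word and the blank step have shifts $2s+1$ and $1$, which are coprime to $r$. They give one cycle through $A$ and one through $B \cup C$. Cap both and apply Lemma~\ref{lem-handle}(a).
\end{proof}

\section{Case 11}

\begin{theorem}
For $n \equiv 11 \pmod{12}$, $K_n$ has an embedding of type $(5)$.
\end{theorem}
\begin{proof}
For $n = 11$, see the appendix. For $n = 12s+11$, $s \geq 1$, take $r = 4s+3$, $p = s-1$, the inner word $(-b)$ at $A$, and the rails
{\footnotesize
\begin{align*}
AB\colon\ & (4s{+}1 \st{-a}{B} 2s{+}1 \st{b}{B} {-1} \st{1}{B} 0 \st{a}{B} 2s \TT s{+}1 \st{-1}{B} s \st{}{J} 3s{+}1 \st{1}{A} 3s{+}2 \UU) \\
BC\colon\ & (4s{+}1 \st{-a}{C} 2s{+}1 \st{-1}{C} 2s \TT s{+}1 \st{a}{C} 3s{+}1 \st{-b}{C} s \st{-b}{B} 3s{+}2 \UU) \quad (0 \st{}{J} {-1} \st{}{\circ}) \\
CA\colon\ & (4s{+}1 \st{-a}{A} 2s{+}1 \st{b}{A} {-1} \st{}{J} 0 \st{a}{A} 2s \TT s{+}1 \st{-1}{A} s \st{b}{C} 3s{+}1 \st{1}{C} 3s{+}2 \UU)
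\end{align*}}%
$$\begin{array}{c|l|l}
 & \text{reduced words} & \rho \\ \hline
A & (a,-1,-a,b,1),\ (-b) & (1,-a,-1,a,b,-b) \\
B & (-a,b,1,a,-1),\ (-b) & (1,-a,-1,a,b,-b) \\
C & (-a,-1,a,-b),\ (1,b) & (1,a,-1,b,-a,-b)
\end{array}$$
The scheme is valid, and the forward pattern of $J$ has shift $0$. The backward pattern, the inner word and the blank step have shifts $-b$, $-b$ and $-1$, all coprime to $r$. They give cycles through $A \cup B \cup C$, through $A$, and through $B \cup C$. Cap these with $x$, $y_0$ and $y_1$, respectively.

The edge $B_{s+1}C_s$ has label $-1$, so its triangles have third vertices $x$ and $y_1$. The edge $A_0B_s$ lies on $[A_0,B_s,C_s]$, from $J$, and on $[A_0,B_{s+1},B_s]$, from the step $s{+}1 \to s$ of $AB$. Perform the flips
$$B_{s+1}C_s \to xy_1, \qquad A_0B_s \to B_{s+1}C_s.$$
The graph is now a split-complete $G_{3r+2}$ minus the straddling edge $A_0B_s$. Apply Lemma~\ref{lem-handle}(b).
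\end{proof}

\section{Case 8}

\begin{theorem}
For $n \equiv 8 \pmod{12}$, $n \geq 20$, $K_n$ has an embedding of type $(5)$. Every minimum genus embedding of $K_8$ has type $(4,4)$.
\end{theorem}
\begin{proof}
For $K_8$ we argue as in~\cite{Sun-Face}. By (F4) and~\eqref{eq-euler}, the type is $(5)$ or $(4,4)$. A pentagon has distinct vertices, so capping it would give a triangular embedding of genus 2 with nine vertices, contrary to (F4).

For $n = 12s+8$, $s \geq 1$, take $r = 4s+2$, $p = s$, the inner word $(1,a,b)$ at $A$, and the following rails. Here $b = -b$.
{\footnotesize
\begin{align*}
AB\colon\ & (4s{+}1 \st{-a}{B} 2s{+}1 \st{-1}{A} 2s \TT s{+}1 \st{-1}{B} s \st{}{L} 3s{+}1 \st{1}{B} 3s{+}2 \UU) \quad (0 \st{}{J}) \\
BC\colon\ & (4s{+}1 \st{-a}{C} 2s{+}1 \st{}{L} 0 \st{a}{B} 2s \TT s{+}1 \st{-1}{C} s \st{b}{B} 3s{+}1 \st{}{J} 3s{+}2 \UU) \\
CA\colon\ & (4s{+}1 \st{1}{C} 0 \st{a}{C} 2s \TT s{+}1 \st{}{J} 3s{+}1 \st{b}{C} s \st{-a}{A} 3s{+}2 \UU) \quad (2s{+}1 \st{}{L})
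\end{align*}}%
$$\begin{array}{c|l|l}
 & \text{reduced words} & \rho \\ \hline
A & (-a),\ (-1),\ (1,a,b) & (1,-1,a,-a,b) \\
B & (1,-a,-1,b,a) & (1,b,a,-1,-a) \\
C & (-a,-1,a,1,b) & (1,a,-1,b,-a)
\end{array}$$
The scheme is valid. The inner word and both patterns of $L$ have shift $0$ and give triangles. The patterns of $J$ have shifts $-s$ and $-(s+1)$. Now $\gcd(s,r) = \gcd(s,2)$ and $\gcd(s+1,r) = \gcd(s+1,2)$. So one of these patterns gives a cycle through all the vertices, which we cap with $x$. The other gives two cycles that partition the vertices, one containing the $C_i$ with $i$ even and the other those with $i$ odd. Cap them with $y_0$ and $y_1$.

The edge $A_0B_0$ lies on both patterns of $J$, so its triangles have third vertices $x$ and $y_j$ for some $j$. The edge $C_sC_{s+1}$ lies on $[C_{s+1},A_0,C_s]$, from the step $4s{+}1 \to 0$ of $CA$, and on $[B_0,C_{s+1},C_s]$, from the step $s{+}1 \to s$ of $BC$. Perform the flips
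$$A_0B_0 \to xy_j, \qquad C_sC_{s+1} \to A_0B_0.$$
The graph is now a split-complete $G_{3r+2}$ minus the straddling edge $C_sC_{s+1}$. Apply Lemma~\ref{lem-handle}(b).
\end{proof}

Sun~\cite{Sun-Critical} also gains the edge $xy$ by a flip in an index 3 embedding for this residue. He does so for a different purpose, to triangulate $K_n$ minus a path with four edges.

\section{Case 6}\label{sec-6}

The idea of passing from $K_n-K_3$ to $K_n-P_3$ by flips is due to Gross~\cite{Gross}. We carry it out on our ladder, which also covers $n=30$.

\begin{theorem}
For $n \equiv 6 \pmod{12}$, $K_n$ has an embedding of type $(6)$.
\end{theorem}
\begin{proof}
For $n = 6$, delete a vertex from a triangular embedding of $K_7$. For $n = 18$, see the appendix. For $n = 12s+18$, $s \geq 1$, take $r = 4s+5$, $p = -4$, the inner word $(c,-1,-b)$ at $A$, and the rails
{\footnotesize
\begin{align*}
AB\colon\ & (4s{+}1 \st{-a}{B} 2s{+}1 \st{-c}{B} {-1} \st{b}{A} 2s \TT s{+}1 \st{a}{A} 3s{+}1 \st{-b}{B} s \st{c}{B} 3s{+}2 \UU) \quad (0 \st{}{J} {-3} \st{1}{A} {-2} \st{}{L}) \\
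BC\colon\ & (4s{+}1 \st{-a}{C} 2s{+}1 \st{b}{B} {-3} \st{}{J} {-2} \st{1}{B} {-1} \st{}{L} 0 \st{a}{B} 2s \TT s{+}1 \st{-1}{B} s \st{b}{C} 3s{+}1 \st{1}{C} 3s{+}2 \UU) \\
CA\colon\ & (4s{+}1 \st{-a}{A} 2s{+}1 \st{-c}{A} {-1} \st{}{L} {-2} \st{-1}{C} {-3} \st{-c}{C} 2s \TT s{+}1 \st{a}{C} 3s{+}1 \st{-b}{C} s \st{c}{C} 3s{+}2 \UU) \quad (0 \st{}{J})
\end{align*}}%
$$\begin{array}{c|l|l}
 & \text{reduced words} & \rho \\ \hline
A & (a,b),\ (-a,-c,1),\ (c,-1,-b) & (1,-b,a,-c,-1,-a,b,c) \\
B & (-a,-c,-b,c),\ (1),\ (b,-1,a) & (1,a,-c,-a,b,c,-b,-1) \\
C & (b,1,-a,c,-b,a,-c,-1) & (1,b,a,c,-1,-a,-c,-b)
\end{array}$$
The scheme is valid. The inner word and the forward pattern of $L$ have shift $0$. The forward and backward patterns of $J$ and the backward pattern of $L$ have shifts $1$, $1$ and $-2$. As $r$ is odd, each gives one cycle through all the vertices. Cap these with $x$, $y$ and $z$, respectively, to get a triangular embedding of $K_n-K_3$.

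The edge $C_{-3}A_1$ has label $0$, so its triangles have third vertices $x$ and $y$. The edge $A_0B_{-2}$ lies on $[A_0,B_{-2},C_{-3}]$, from $L$, and on $[A_1,B_{-2},A_0]$, from the step $-3 \to -2$ of $AB$. The vertices $A_0, C_{-4}, B_{-2}$ are consecutive on the face capped by $y$. Perform the flips
$$C_{-3}A_1 \to xy, \qquad A_0B_{-2} \to C_{-3}A_1, \qquad yC_{-4} \to A_0B_{-2}.$$
The missing edges now form the path $x, z, y, C_{-4}$. Apply Lemma~\ref{lem-handle}(c).
\end{proof}

With (F1), (F5) and Proposition~\ref{prop-split}, Sections~\ref{sec-25}--\ref{sec-6} prove Theorem~\ref{thm-main}.

\section{Concluding remarks}

The schemes above do not rely on any earlier embedding. They therefore also reprove Cases 1, 6, 8, 10 and 11 of the Map Color Theorem for $n \geq 20$, including the orders $20$, $23$ and $30$ that were exceptional in~\cite{Ringel}. Our proof still needs one table for each of these Cases, and it quotes (F1)--(F3) for the others. We do not know whether the same ladder can be completed to give those three families as well.

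\appendix

\section{Embeddings of small graphs}

\paragraph{$K_{10}$ and $K_{11}$.} Row $v$ below is the rotation at $v$. The only nontriangular face is $[9,1,4,0,6,7]$ on the left and $[1,9,0,7,3]$ on the right.
{\small
$$\setlength{\arraycolsep}{3.5pt}
\begin{array}[t]{r|rrrrrrrrr}
0 & 1&2&7&8&5&4&6&9&3 \\
1 & 0&3&8&6&7&5&9&4&2 \\
2 & 0&1&4&9&6&5&8&3&7 \\
3 & 0&9&5&6&4&7&2&8&1 \\
4 & 0&5&7&3&6&8&9&2&1 \\
5 & 0&8&2&6&3&9&1&7&4 \\
6 & 0&7&1&8&4&3&5&2&9 \\
7 & 0&2&3&4&5&1&6&9&8 \\
8 & 0&7&9&4&6&1&3&2&5 \\
9 & 0&6&2&4&8&7&1&5&3
\end{array}
\qquad\qquad
\begin{array}[t]{r|rrrrrrrrrr}
0 & 1&10&6&5&4&3&2&8&9&7 \\
1 & 0&7&5&8&4&6&3&9&2&10 \\
2 & 0&3&10&1&9&5&6&7&4&8 \\
3 & 0&4&7&1&6&8&5&9&10&2 \\
4 & 0&5&10&9&6&1&8&2&7&3 \\
5 & 0&6&2&9&3&8&1&7&10&4 \\
6 & 0&10&8&3&1&4&9&7&2&5 \\
7 & 0&3&4&2&6&9&8&10&5&1 \\
8 & 0&2&4&1&5&3&6&10&7&9 \\
9 & 0&8&7&6&4&10&3&5&2&1 \\
10 & 0&1&2&3&9&4&5&7&8&6
\end{array}$$}

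\paragraph{$K_{13}$.} Take $r = 4$, $p = 2$, the inner word $(1)$ at $A$, and the rails
\begin{align*}
AB\colon\ & (0 \st{1}{B} 1 \st{2}{B} 3 \st{-1}{A} 2 \st{}{J}) \\
BC\colon\ & (0 \st{}{J} 1 \st{}{\circ}) \quad (2 \st{1}{C} 3 \st{-1}{B}) \\
CA\colon\ & (0 \st{}{J} 1 \st{2}{C} 3 \st{-1}{C} 2 \st{2}{A})
\end{align*}
At $A$ and $C$ the words are $(2,-1), (1)$, and $\rho = (1,2,-1)$. At $B$ they are $(1,2), (-1)$, and $\rho = (1,-1,2)$. So the scheme is valid. Both patterns of $J$ have shift $0$, while the inner word and the blank step have shift $1$. Cap their two faces and apply Lemma~\ref{lem-handle}(a).

\paragraph{$K_{18}$.} Take $r = 6$, $p = 2$, the inner words $(1)$ at $A$ and $(-2)$ at both $B$ and $C$, and the rails
\begin{align*}
AB\colon\ & (2 \st{-2}{A} 0 \st{}{J}) \quad (5 \st{-1}{A} 4 \st{3}{A} 1 \st{2}{A} 3 \st{}{L}) \\
BC\colon\ & (0 \st{1}{B} 1 \st{}{J}) \quad (5 \st{3}{B} 2 \st{2}{B} 4 \st{-1}{B} 3 \st{}{L}) \\
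CA\colon\ & (0 \st{1}{C} 1 \st{}{J}) \quad (4 \st{-1}{C} 3 \st{2}{C} 5 \st{3}{C} 2 \st{}{L})
\end{align*}
At $A$ and $B$ the words are $(1), (-2), (2,3,-1)$, and $\rho = (1,2,-2,3,-1)$. At $C$ they are $(1), (-2), (3,2,-1)$, and $\rho = (1,3,2,-2,-1)$. So the scheme is valid. All four junction patterns have shift $0$, and each inner word $(-2)$ gives two triangles. The inner word $(1)$ gives one hexagon, so the embedding has type $(6)$.

\end{document}
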